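# Local Chern marker across the metallic shells of smoothly confined Hofstadter fermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A smoothly trapped Chern or quantum spin Hall insulator has a gapped core surrounded by metallic shells. Numerical work has shown a plateau of the local Chern marker in the core but has left its value in the shells unexplained. For noninteracting fermions on a long cylinder, we derive the coarse-grained marker throughout the trap, up to an error that vanishes as the trap size $L$ grows. It equals the local anomalous Hall conductivity plus explicit, nonlocal integrals along the Bloch oscillations at the Fermi energy. The local density approximation therefore fails even for arbitrarily smooth traps. For the lowest Hofstadter band at flux $1/6$, we prove that the marker jumps above its quantized value where the plateau ends. Without inversion symmetry it can grow in proportion to $L$, even when the Berry curvature vanishes.

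## I. Introduction

Topological bands in optical lattices are usually studied in a smooth trap. The trap divides the cloud into gapped and metallic regions, and the local Chern marker (LCM) of Bianco and Resta [1] is a natural tool for telling them apart. Gebert, Irsigler and Hofstetter [2] computed it for the time-reversal-invariant Hofstadter model on a $48\times48$ cylinder. They found quantized plateaus in harmonic, quartic and box traps, and attached no meaning to its values outside the gapped region.

Other work suggests what these values might be. Marrazzo and Resta [3] found in simulations of metallic flakes and heterojunctions that the marker reproduces the intrinsic anomalous Hall conductivity. One would then expect it to follow that conductivity at the local chemical potential in a trap, which is the local density approximation (LDA). Ribbons with sharp edges were studied in Refs. [4,5]. Hall currents in the metallic parts of a trap were computed in Refs. [6,7], and Ref. [6] noted that this response is nonlocal. A related quantity, the quantum weight of a sharp edge, has been expressed through Fourier modes in the time of flight along the edge [8]. We know of no formula for the marker in the shells.

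Here we derive such a formula, with the plateau as a special case. We use established tools: space-adiabatic perturbation theory [9], Wannier–Stark ladders with Berry-phase corrections [10], and the midpoint rule for semiclassical matrix elements [11]. The new results are the Fermi-surface term and its consequences.

Section II specifies the model, and Sec. III defines the marker and the orbit integrals. The main theorem is stated in Sec. IV A and proved in Secs. IV B–D. We apply it to Hofstadter fermions without and with spin mixing in Secs. IV E and IV F, and to a band without inversion symmetry in Sec. IV G. Section V concludes.

## II. Model

On the cylinder $(X,Y)\in\mathbb Z\times\mathbb Z_{L_y}$ we consider

$$H=H_0+V(x),\qquad x=\varepsilon X,\qquad \varepsilon=1/L .$$

The hopping Hamiltonian $H_0$ has finite range, period $p$ in $X$ and period 1 in $Y$. Its Bloch matrix $H_0(q,k)$ is defined with the true site positions, so that $X=i\partial_q$ and $Y=i\partial_k$, with $q\in[0,2\pi/p)$ and $k\in[0,2\pi)$. The bands $E_n$ have eigenvectors $u_n$, projections $\pi_n$ and Berry curvatures

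$$\Omega_n=\partial_qA_k-\partial_kA_q,\qquad A_{q,k}=i\langle u_n|\partial_{q,k}u_n\rangle .$$

The model of Ref. [2] splits into two time-reversed (pseudo)spin blocks with $p=6$. One block is

$$(H_0\psi)_X=-\psi_{X+1}-\psi_{X-1}+v_X\psi_X,\qquad v_X=(-1)^X\lambda-2\cos(k+\phi_X).\tag{1}$$

Here $\phi_X=\pi X/3$ without spin mixing ($\gamma=0$), and $\phi_X=(-1)^X\pi X/3$ for maximal spin mixing ($\gamma=1/4$). The traps of interest are $V=V_0x^\delta$ with even $\delta$.

We make three assumptions for Fermi energies $\mu$ in a compact interval $J$.

**(A)** The core is gapped: $\mu-V(0)$ lies in the spectral gap above band $n_0$, or above all bands. Bands $1,\dots,n_0$ are nondegenerate at each $(q,k)$. They may overlap in energy.

**(B)** $V$ is smooth and $xV'(x)>0$ for $0<|x|\le x_0$. For $|x|\ge x_0$ we have $V>\mu-\min E_1$, and $V$ is constant for large $|x|$.

For each $n\le n_0$ and each sign, the equation $E_n(q,k)+V(\xi)=\mu$ then has exactly one solution $\xi(q,k)$ with $\pm\xi>0$. At fixed $k$ it describes a Bloch oscillation, $\dot q=-V'(\xi)$, with action $I=\pm\frac1{2\pi}\oint\xi\,dq$.

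**(C)** For each of these families, $\partial_kI\ne0$ for almost every $(k,\mu)$.

Occupied states decay exponentially in the empty region $|x|>x_0$. Cutting off a power-law trap there is therefore immaterial.

## III. Local Chern marker

Let $P$ be the sharp Fermi projection, and take $-L_y/2<Y\le L_y/2$. The marker on the row opposite the seam of the cylinder is

$$\mathcal C(X)=-2\pi i\,\langle X,0|[PXP,PYP]|X,0\rangle .$$

We coarse-grain it with a real, smooth, compactly supported function $g$:

$$\mathcal M(g)=\varepsilon\sum_Xg(\varepsilon X)\,\mathcal C(X).$$

The LDA predicts the profile $\sigma(\mu-V(x))$, where

$$\sigma(E)=\frac1{2\pi}\sum_n\int_{E_n<E}\Omega_n\,dq\,dk .$$

In a gap, $\sigma$ is the Chern number $C$.

To describe the correction, parametrize a Bloch oscillation of period $T$ by the angle $\theta=\omega t$, with $\omega=2\pi/T$. A bar denotes the time average. For a function $w$ on the orbit, define

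$$h(\theta)=-\frac1\pi\int_0^{2\pi}\ln\Big|2\sin\frac{\theta-\theta'}2\Big|\,w(\theta')\,d\theta',$$

$$K[w](\theta)=\bar w\,[\xi(\theta)-\bar\xi\,]+\frac1{4\pi}\int_0^{2\pi}\frac{[\xi(\theta)-\xi(\theta')][h(\theta)-h(\theta')]}{\sin^2[(\theta-\theta')/2]}\,d\theta'.\tag{2}$$

Let $\Lambda$ multiply the $m$th Fourier coefficient by $|m|$. Then $\Lambda h=w-\bar w$, and the integral in Eq. (2) equals $\xi\Lambda h+h\Lambda\xi-\Lambda(\xi h)$.

Finally, integrate $K$ over the local Fermi surface, using the orbits on the same side of the trap as $x$:

$$D[w](x)=\frac1{4\pi}\sum_{n\le n_0}\int dq\,dk\;\delta_{\rm D}\big(\mu-V(x)-E_n\big)\,K[w].\tag{3}$$

Here $\delta_{\rm D}$ is the Dirac function, and $w$ may depend on $n$. The density $D$ vanishes in gapped regions. In a shell it depends on the trap along entire orbits.

## IV. Results

### A. Marker profile in a smooth trap

The plateau itself follows from a routine locality argument. We include it because it holds pointwise and in any trap geometry.

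**Proposition 1.** Let $V(\varepsilon X,\varepsilon Y)$ be a Lipschitz trap on a finite sample whose diameter is at most polynomial in $L$. Suppose that a ball of radius proportional to $L$ around a site meets no boundary or seam. Suppose also that $\mu-V$ stays in a compact part of one gap of $H_0$ on this ball. Then the marker, averaged over the unit cell at that site, equals $C+O(1/L)$.

*Proof.* Clamp $V$ to its range of values on the ball. This gives a planar Hamiltonian $\tilde H$ that is gapped at $\mu$, with Fermi projection $\tilde P$. If $\chi$ is the indicator of the ball, then

$$(1-P)\chi\tilde P=\int_0^\infty e^{-t(H-\mu)}(1-P)(H\chi-\chi\tilde H)\,e^{t(\tilde H-\mu)}\tilde P\,dt .$$

The middle factor is supported at the boundary of the ball. By the Combes–Thomas estimate [12], the kernel of the last factor decays exponentially in both $t$ and distance. The same argument applies to $P\chi(1-\tilde P)$.

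Hence $P$ and $\tilde P$ agree on the inner half of the ball up to $O(e^{-cL})$, and so do their markers at its center. By the resolvent identity, freezing $V$ at its central value changes the marker by $O(\varepsilon)$. For the periodic system the cell average is $C$ [1]. ∎

The main result covers the whole trap.

**Theorem 2.** There is an absolute constant $a_0$ with the following property. Assume (A)–(C), fix $g$ and $a_1\ge a_0$, and let $L^{a_0}\le L_y\le L^{a_1}$. Then there are sets $J_L\subset J$, with measure tending to zero, such that uniformly for $\mu\in J\setminus J_L$

$$\boxed{\;\mathcal M(g)=\int g(x)\Big\{L\,D[\partial_kE](x)+\sigma\big(\mu-V(x)\big)+D[-V'\Omega](x)\Big\}\,dx+o(1).\;}\tag{4}$$

If $E_n(-q,-k)=E_n(q,k)$ for all $n\le n_0$, the term proportional to $L$ vanishes.

The two corrections to the LDA come from the group velocity and the anomalous velocity along the cylinder.

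### B. Wannier–Stark ladders

At fixed $k$, $H$ is the Weyl quantization of $H_0(q,k)+V(x)$, with $x=i\varepsilon\partial_q$. We drop terms of order $\varepsilon^\infty$, which holds also for their $k$ derivatives. Such terms remain negligible after multiplication by any power of $L_y$. By the decay in the empty region, $P(k)$ has rank $O(L)$ and $x$ may be replaced by a bounded smooth function.

**Decoupling the bands.** For a symbol with isolated eigenvalues, space-adiabatic perturbation theory [9] provides mutually orthogonal pseudodifferential projections $\Pi_n=\pi_n+O(\varepsilon)$ that commute with $H$ up to $O(\varepsilon^\infty)$. We use them for $n\le n_0$ and treat their complement as one further band. By (A) and Gårding's inequality, that band lies above $\mu$.

Fix $n$. Locally in $k$, choose a gauge in which $A_q$ is independent of $q$. Let $U_0$ denote multiplication by $u_n$, and set

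$$U=\Pi_nU_0(U_0^*\Pi_nU_0)^{-1/2}=U_0+(1-\pi_n)\Pi_nU_0+O(\varepsilon^2).$$

This maps scalar periodic functions of $q$ unitarily onto the range of $\Pi_n$. The interband parts of $H$ and of any smooth $f(x)$ are $O(\varepsilon)$, so replacing $U$ by $U_0$ in their compressions costs only $O(\varepsilon^2)$. With $z=i\varepsilon\partial_q+\varepsilon A_q$, we obtain

$$U^*f(x)U=f(z)+O(\varepsilon^2),\qquad H_{\rm eff}:=U^*HU=E_n+V(z)+O(\varepsilon^2).$$

Moreover, $U^*\partial_kU=-iA_k+O(\varepsilon)$ and $U^*(\partial_kH)U=\partial_kH_{\rm eff}+[U^*\partial_kU,H_{\rm eff}]$. The Weyl symbol of $U^*(\partial_kH)U$ is therefore $w+O(\varepsilon^2)$, with

$$w=\partial_kE_n-\varepsilon V'\Omega_n .\tag{5}$$

**Quasimodes.** Near the energy $\mu$, each orbit is a graph over $q$. The WKB solutions thus have no turning points:

$$\varphi=\Big(\frac{|\partial_q\theta|}{2\pi}\Big)^{1/2}\exp\Big[-\frac i\varepsilon\int^q\xi\,dq+iA_qq+i\varepsilon\beta\Big]\big(1+O(\varepsilon^2)\big).$$

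The function $\beta$ is real. Indeed, the symbol of $H_{\rm eff}$ is real and has no term of order $\varepsilon$, so the second transport equation has a purely imaginary solution. Periodicity gives the quantization rule

$$I_\varepsilon(E,k):=I\mp\varepsilon A_q/p+O(\varepsilon^2)=\varepsilon j,\qquad j\in\mathbb Z .$$

We have $\partial_EI=1/\omega$ and $\oint\Omega_n\,dq=-(2\pi/p)\,\partial_kA_q$. It follows that

$$\partial_kI_\varepsilon=-\bar w/\omega+O(\varepsilon^2).\tag{6}$$

Each band and each side of the trap thus gives a ladder of states $\psi_j=U\varphi_j$ with increasing energies $\mathcal E_j(k)$. Microlocal solutions along a regular orbit form a one-dimensional space. Consequently these ladders exhaust the eigenvalues and spectral subspaces near $\mu$, up to $O(\varepsilon^\infty)$. This is the standard Bohr–Sommerfeld theorem [13].

**Matrix elements.** Let $b$ be a Weyl symbol. Up to $O(\varepsilon^2)$, its matrix element between $\varphi_i$ and $\varphi_j$ is the integral of $\varphi_i^*\varphi_j\,b(q,\tfrac12(\xi_i+\xi_j))$. Expand about the mean action, using $\partial_E\int^q\xi\,dq=-t$. The phase difference becomes $-(i-j)\theta+O(\varepsilon^2)$, and we find

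$$\langle\varphi_i|b|\varphi_j\rangle=b_{i-j}+O(\varepsilon^2),\qquad \mathcal E_i-\mathcal E_j=\varepsilon(i-j)\omega+O(\varepsilon^3|i-j|^3).\tag{7}$$

Here $b_m=\overline{b\,e^{-im\theta}}$, and both $b_m$ and $\omega$ are evaluated on the orbit $I_\varepsilon=\varepsilon(i+j)/2$. Integration by parts shows that the matrix element and its error decay faster than any power of $|i-j|$. Different ladders occupy disjoint curves in phase space, so matrix elements between the two ladders of one band are $O(\varepsilon^\infty)$. The same holds for those of functions of $x$ between ladders of different bands, since $E_n\neq E_{n'}$ separates their orbits.

**The Fermi projection.** Choose a smooth $f$ that drops from 1 to 0 in a narrow window around $\mu$, and define

$$\hat P(k)=f(H)+\sum_{\rm ladders}\sum_j\big[\Theta(\mu-\mathcal E_j)-f(\mathcal E_j)\big]\,|\psi_j\rangle\langle\psi_j| .$$

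Up to $O(\varepsilon^\infty)$, this is a projection that is independent of $f$ and commutes with $H$ and every $\Pi_n$. It is smooth in $k$ except for rank-one jumps at the crossings $\mathcal E_j(k_c)=\mu$.

We place two kinds of energies in $J_L$:

- those within $\varepsilon^{a_1+2}$ of a level at one of the $L_y$ allowed momenta;
- those of the form $\mathcal E_j(k)$ with $|\partial_k\mathcal E_j(k)|<\varepsilon^2$.

There are $O(1/\varepsilon)$ levels, so both sets have measure $O(\varepsilon)$. For the remaining $\mu$, we have $P=\hat P$ at all allowed momenta. Crossings within one ladder are then at least $c\varepsilon^2$ apart, so their total number is $O(\varepsilon^{-3})$. From now on we write $P$ for $\hat P$ and set $Q=1-P$.

### C. From the cylinder to a momentum integral

Put $F(k)=gPxP$ and $G(k)=P$, and let $G_y=L_y^{-1}\sum_ke^{iky}G(k)$, with $F_y$ defined likewise. Then

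$$\mathcal M(g)=4\pi\,\mathrm{Im}\sum_yy\,\mathrm{Tr}(F_{-y}G_y).\tag{8}$$

Because of the jumps, the limit $L_y\to\infty$ of this sum is only conditionally convergent.

Let $\mathcal K$ be a fixed power of $L$ that bounds the number of crossings. Let it also bound the trace norms and total variations of $F$, $G$ and their piecewise derivatives. Two summations by parts give

$$G_y=\frac{i}{2L_y\sin(\pi y/L_y)}\sum_ce^{i\tilde k_cy}\,[G]_c+O(\mathcal K/y^2),$$

and similarly for $F_y$. Here $[G]_c$ is the jump at $k_c$, and $\tilde k_c$ is the midpoint of the mesh interval containing $k_c$.

Consider the part $|y|>R$ of Eq. (8). The remainders contribute $O(\mathcal K^2/R)$. The leading terms give a sum over pairs of crossings $c,c'$, of three types.

- For $c=c'$ the summand is odd in $y$ and cancels. An unpaired term $y=L_y/2$ is negligible.
- For $|k_c-k_{c'}|>\varepsilon^5$, summation by parts bounds the sum over $y$ by $O(\varepsilon^{-5}/R)$.
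- The other $O(\varepsilon^{-3})$ pairs belong to different ladders. Their sums over $y$ are bounded. Also $\mathrm{Tr}([F]_c[G]_{c'})=O(\varepsilon^4)$, because this trace vanishes at equal momenta and $\partial_k|\psi_j\rangle\langle\psi_j|=O(1/\varepsilon)$.

The same estimates hold with Fourier integrals in place of sums over $k$. For $|y|\le R$, replacing sums by integrals changes Eq. (8) by $O(\mathcal K^2R^3/L_y)$. With $R=L_y^{1/4}$ and $a_0$ large enough, all errors are $O(\varepsilon)$.

For Fourier integrals, $yG_y=\frac i{2\pi}\oint e^{iky}\,dG$. By the Dirichlet–Jordan theorem, the symmetric partial Fourier sums of $F$ converge boundedly to the mean $F_{\rm mid}$ of its one-sided limits. Therefore

$$\mathcal M(g)=2\,\mathrm{Re}\oint\mathrm{Tr}(F_{\rm mid}\,dG)+O(\varepsilon).\tag{9}$$

We now symmetrize between particles and holes. Set $B=Q(\partial_kP)P$, so that $\partial_kP=B+B^*$ between crossings. The smooth part of Eq. (9) is then $2\,\mathrm{Re}\,\mathrm{Tr}(xPgB)$.

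A crossing contributes $s_c\,\mathrm{Re}\langle gP_+x\rangle_c$. Here $\langle\cdot\rangle_c$ is the expectation in the crossing state, and $P_+$ is the projection that includes this state. The sign $s_c$ is $+1$ if the state becomes occupied as $k$ increases, and $-1$ otherwise.

Subtract the vanishing integral $\frac12\oint d[\mathrm{Tr}(gPxP)+\mathrm{Tr}(gxP)]$. Its smooth part is $\mathrm{Re}\,\mathrm{Tr}[(xPg+gPx+gx)B]$. Its jumps are $s_c[\mathrm{Re}\langle gP_+x\rangle_c+\frac12\langle gx\rangle_c-\frac12\langle g\rangle_c\langle x\rangle_c]$. Since $gx=xg$, the result is

$$\mathcal M(g)=-\oint\mathrm{Re}\,\mathrm{Tr}\big[(gPx+xQg)B\big]\,dk-\frac12\sum_cs_c\big(\langle gx\rangle_c-\langle g\rangle_c\langle x\rangle_c\big)+O(\varepsilon).\tag{10}$$

### D. Fermi-sea and Fermi-surface terms

Write $P_n=\Pi_nP$ and $Q_n=\Pi_nQ$. We split each of the factors $g$, $x$ and $B$ in Eq. (10) into intraband and interband blocks.

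For $n\neq n'$, differentiating $[P,\Pi_n]=0$ gives $Q_{n'}BP_n=Q_{n'}(\partial_k\Pi_n)P_n$, which has norm $O(1)$. The interband blocks of $g$ and $x$ have norm $O(\varepsilon)$, with $\Pi_nx\Pi_{n'}=i\varepsilon\,\pi_n\partial_q\pi_{n'}+O(\varepsilon^2)$.

The intraband blocks $P_nxQ_n$ and $Q_nBP_n$ are confined to the ladders, because the window of $f$ can be arbitrarily narrow. Differentiating $[H,P]=0$ gives, within one ladder,

$$B_{ji}=-\frac{\langle\psi_j|\partial_kH|\psi_i\rangle}{\mathcal E_j-\mathcal E_i}.$$

By Eq. (7), $P_nxQ_n$ has trace norm $O(1)$, and $B$ has trace norm $O(1/\varepsilon)$.

Terms with exactly one interband factor have zero trace. Terms in which $g$ is interband are $O(\varepsilon)$ by the bounds just given. Two contributions remain.

**Fermi sea.** Let $g$ be intraband, and let $x$ and $B$ be interband. These terms carry a factor $\varepsilon$, so Weyl's law at leading order suffices. To apply it, smooth the projections over an energy window of width $\eta$. This changes $O(\eta/\varepsilon)$ levels and hence costs $O(\eta)$. We let $\eta\to0$ after $\varepsilon\to0$.

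Let $\pi$ be the sum of the locally occupied $\pi_n$. Summing over occupied $n$ and empty $n'$,

$$\sum\mathrm{tr}\big[\pi_n(\partial_q\pi_{n'})\pi_{n'}\partial_k\pi_n\big]=-\mathrm{tr}\big[\pi\,\partial_q\pi\,\partial_k\pi\big].$$

The two traces in Eq. (10) contribute equally, and together they give

$$\frac1{2\pi}\int dx\,dq\,dk\;g\;i\,\mathrm{tr}\big(\pi[\partial_q\pi,\partial_k\pi]\big)=\int g(x)\,\sigma(\mu-V(x))\,dx .\tag{11}$$

**Fermi surface.** Let all factors be intraband. Consider one ladder, with highest occupied level $N=\lfloor I_\varepsilon(\mu,k)/\varepsilon\rfloor$. Its contribution to the integrand of Eq. (10) is

$$\mathrm{Re}\sum_{i\le N<j}\frac{w_{ji}}{\mathcal E_j-\mathcal E_i}\Big[\sum_{i'\le N}g_{ii'}x_{i'j}+\sum_{i'>N}x_{ii'}g_{i'j}\Big].\tag{12}$$

This is of order $1/\varepsilon$, so we need its first correction as well.

Label each term by the index differences $l$ of $g$, $r$ of $x$, and $m=j-i$ of $w$. They satisfy $l+m+r=0$. The map

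$$(i,i',j)\mapsto(2N+1-j,\;2N+1-i',\;2N+1-i)$$

exchanges the two inner sums and preserves $(l,m,r)$. It also reflects the midpoint of each matrix element about $N+\frac12$. When Eq. (7) is expanded about the orbit $I_\varepsilon=\varepsilon(N+\frac12)$, all first-order terms therefore cancel.

For given $(l,m,r)$, each inner sum contains

$$\min\{m,\max(0,-r)\}=\tfrac12\big(m+|r|-|l|\big)$$

terms. Adding the complex conjugate extends the sum to negative $m$. Up to $O(\varepsilon)$, Eq. (12) becomes

$$\frac1{2\varepsilon\omega}\sum_{\substack{l+m+r=0\\ m\ne0}}\Big(1+\frac{|r|-|l|}{|m|}\Big)g_l\,\xi_r\,w_m=\frac1{2\varepsilon\omega}\,\overline{g\,\big[\xi\Lambda h+h\Lambda\xi-\Lambda(\xi h)\big]}.\tag{13}$$

The action of this orbit differs from that of the Fermi orbit by $\varepsilon S$. Here $S=N+\frac12-I_\varepsilon(\mu,k)/\varepsilon$ is a sawtooth function of $I_\varepsilon/\varepsilon$ with zero mean. Moving to the Fermi orbit adds an integral $\oint S\,\varphi_0\,dk$, with $\varphi_0$ smooth.

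On intervals where $\partial_kI$ is bounded away from zero, a change of variables shows that this integral is $O(\varepsilon)$. By (C) it therefore tends to zero for almost every $\mu$. Enlarging $J_L$ by a set of vanishing measure makes the convergence uniform.

It remains to sum over the crossings. By Eq. (7), the covariance in Eq. (10) is the value at $k_c$ of a smooth function

$$\Gamma(k)=\overline{g(\xi-\bar\xi)}+O(\varepsilon^2).$$

Using $N=I_\varepsilon/\varepsilon-\frac12+S$ and Eq. (6), we find

$$-\frac12\oint\Gamma\,dN=\oint\frac{\bar w}{2\varepsilon\omega}\,\overline{g(\xi-\bar\xi)}\,dk+\frac12\oint S\,\partial_k\Gamma\,dk+O(\varepsilon).\tag{14}$$

The sawtooth integral tends to zero as before. Equations (13) and (14) add up to

$$\frac1{4\pi\varepsilon}\oint dk\oint dt\;g\,K[w].$$

Since $dt=|dq/V'|$, the sum over ladders is $L\int g\,D[w]\,dx$. Inserting Eq. (5) and adding Eq. (11) proves Eq. (4).

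If the bands are even, the orbit at $-k$ is the time reverse of the orbit at $k$, and $\partial_kE$ has the opposite sign. The operation $K$ commutes with $\theta\to-\theta$, so $D[\partial_kE]=0$. ∎

### E. Trapped fermions without spin mixing

Both versions of Eq. (1) are invariant under $(X,k)\to(-X,-k)$. Their bands are therefore even, and the limiting profile is finite:

$$c(x)=\sigma(\mu-V(x))+D[-V'\Omega](x).\tag{15}$$

Both also satisfy (C) in any trap $V_0x^\delta$. The action $I\propto\oint(\mu-E_n)^{1/\delta}dq$ is analytic in $(k,\mu)$, so (C) can fail only if $\partial_kI\equiv0$. Expanding at large $\mu$, all moments of $E_n(\cdot,k)$ would then be independent of $k$.

Now $\det(z-H_0)=\Delta(z,k)-2\cos6q$, and $E_n$ is monotone in $\cos 6q$. Hence $\Delta$ itself would be independent of $k$. This is false, because the product $\prod_Xv_X$ contributes the harmonic $e^{6ik}$.

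For $\gamma=\lambda=0$, the Chambers relation [14] reads

$$\det(z-H_0)=z^6-12z^4+24z^2-4-2u,\qquad u=\cos6q+\cos6k .$$

The two lowest bands are isolated, so Eq. (15) holds in both gaps above them. We can determine the sign of the correction at the edge of the plateau.

**Corollary 3.** Let $\gamma=\lambda=0$, $V=V_0x^\delta$ and $-2.9\le\mu\le-1.6$, and take the spin block with $C=1$. At the inner edge of each shell, $c(x)$ jumps from 1 to a value strictly greater than 1. The LDA profile is less than 1 throughout the shell.

This range contains the value $\mu=-2.25$ used in Ref. [2].

*Proof.* We first compute $\Omega_1$. Let $\mathcal G=(z-H_0)^{-1}$. The spectral decomposition shows that

$$\mathcal R(z)=i\,\mathrm{tr}\big(\partial_kH_0\,[\mathcal G,\partial_q\mathcal G]\big)$$

has residue $-2\Omega_n$ at $z=E_n$.

The function $\mathcal R\det^2(z-H_0)$ is a homogeneous polynomial of degree 11 in $z$ and the hopping amplitudes. It is $\pi/3$-periodic in $q$ and $k$, and invariant under $(q,k)\to(k,-q)$, because these maps act on $H_0$ by constant unitaries. It is therefore affine in $u$, a dependence noted for other fluxes in Ref. [15]. Expanding the cofactors at $k=0$ gives, up to the sign fixed by the spin,

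$$\mathcal R\det{}^2(z-H_0)=48\sqrt3\,\big[z^7+14z^3+12z-3u(z^3-2z)\big].$$

Take the residue and eliminate $u$ with the Chambers relation. In terms of $s=E_1^2$,

$$\Omega_1=\frac2{\sqrt3}\,\frac{W(s)}{(s^2-8s+8)^3},\qquad W=-3s^5+46s^4-208s^3+568s^2-576s-320 .$$

The lowest band has $9.46<s<9.59$. We have $W(9.5)\approx9675$ and $W'(9.5)\approx-10519$, while $|W''|<1.4\times10^4$ on this interval. Thus $W$ is positive and decreasing there.

In particular, $\Omega_1$ has one sign, which is the sign of $C$. This proves the statement about the LDA. It also gives

$$\frac{d\ln\Omega_1}{dE}\ge\frac{6\sqrt s\,(2s-8)}{s^2-8s+8}>8 .$$

The top of the band is at $-(6+2\sqrt3)^{1/2}<-3.07$, so $V>1/8$ in the shell. On the right side of the trap,

$$\frac d{dx}\ln(V'\Omega_1)=V'\Big[\frac{\delta-1}{\delta V}-\frac{d\ln\Omega_1}{dE}\Big]<0 .$$

Hence $w=-V'\Omega_1$ is negative and increases with $\xi$.

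Consider an orbit through the inner edge, and put $\theta=0$ at that point. Both $\xi$ and $w$ are even in $\theta$ and increasing on $(0,\pi)$. So is $h$, because the kernel $-\ln|2\sin(\theta/2)|$ is even and decreasing on $(0,\pi)$. The integral in Eq. (2) is therefore nonnegative. The first term of Eq. (2) is strictly positive at $\theta=0$, so $K>0$ there.

As $x$ approaches the inner edge, the Fermi surface shrinks to six equivalent nondegenerate maxima. The density of states tends to a positive constant, and by Eq. (3) so does $D$. Meanwhile $\sigma\to1$. The left shell follows by inversion. ∎

The size of the effect is easiest to see for an idealized Landau-like band. Take uniform curvature, a cosine dispersion and a constant trap slope, so that $\xi=x_c+a(\cos pq+\cos pk)$ with $a>0$. Then $w$ is constant and $h=0$. Equation (15) becomes

$$c(x)=C\Big[\nu(x)+\tfrac14(x-x_c)\,\nu'(x)\Big],$$

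where $\nu$ is the local filling of the band. At the shell edges $x=x_c\mp2a$, we have $\nu'=-1/(2\pi a)$.

The marker thus overshoots by $C/4\pi$ at the inner edge and undershoots by the same amount at the outer edge. This value is independent of the bandwidth and of the slope.

### F. Trapped fermions with spin mixing

For $\gamma=1/4$ we take $\mu$ in the half-filling gap, which is open at the value $\lambda=0.7$ used in Ref. [2]. The three occupied bands may overlap in energy. To verify (A), we must show that they do not touch.

The on-site energies are

$$(v_0,\dots,v_5)=(m_0,-m_1,m_1,-m_0,m_2,-m_2),\qquad m_j=\lambda-2\cos(k+2\pi j/3).$$

A degeneracy at energy $z$ forces the six-site transfer matrix to be $\pm1$. Equate the product of three consecutive one-site matrices with $\pm$ the inverse of the other three. With $b_X=z-v_X$, this gives

$$b_Xb_{X+1}-1=\eta\,(b_{X+3}b_{X+4}-1)\quad\text{for all }X,\qquad\eta=\pm1 .$$

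- For $\eta=1$, these equations imply $z\cos k=0$ and $m_0\sin k=0$. Hence $z=0$ or $\lambda=0$.
- For $\eta=-1$, they imply $z(m_1-m_2)=0$ and $2z^2-2=m_1^2+m_2^2=m_0(m_1+m_2)$. Hence $\sin k=0$ and $m_1=0$, which requires $\lambda=\pm1$.

The half-filling gap contains $z=0$. So for $\lambda=0.7$ the occupied bands never touch, and Eq. (15) holds with $n_0=3$. It describes both the quantum spin Hall plateau and the surrounding region, whose values were left uninterpreted in Ref. [2].

### G. Bands without inversion symmetry

The term proportional to $L$ in Eq. (4) does not vanish in general. Take the single band

$$E=\cos k+(2+\sin k)\cos q,$$

for which $\Omega=0$, with $V=x^2$ and large $\mu$. Let $g$ equal 1 on the right shell and 0 on the left shell.

Equation (2) gives $\overline{K[w]}=2(\overline{\xi w}-\bar\xi\bar w)$. For $w=\partial_kE$, the first term integrates to zero over $k$, because $V'=2\xi$. By Eq. (6), the second term leaves

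$$\int g\,D[\partial_kE]\,dx=\oint\bar\xi\,dI=\oint(\bar\xi-I)\,dI .$$

Here $I$ and $\bar\xi$ are the arithmetic and harmonic means of $\sqrt{\mu-E}$ over $q$. To leading order in $1/\mu$,

$$\bar\xi-I=-\frac{(2+\sin k)^2}{8\mu^{3/2}},\qquad\partial_kI=\frac{\sin k}{2\sqrt\mu}.$$

Assumption (C) holds by analyticity, and we obtain

$$\mathcal M(g)=L\Big[-\frac{\pi}{4\mu^2}+O(\mu^{-3})\Big]+o(1).$$

The marker in the shell therefore diverges with the trap size, although the local anomalous Hall conductivity vanishes everywhere.

## V. Conclusion

We have proved that the plateaus observed numerically in Ref. [2] are quantized in the limit of a smooth trap, and we have determined the marker in the shells around them. The local interpretation found for homogeneous metals [3] does not carry over to a trap. States at the Fermi energy extend over entire Bloch oscillations, and they contribute at the same order as the Fermi sea, or at a larger one. For Hofstadter fermions this produces an overshoot at the edge of the plateau.

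Theorem 2 is an asymptotic statement about the coarse-grained marker at zero temperature. It requires a gapped core, a trap that varies in one direction, a long cylinder and a generic Fermi energy. The shells must span many sites, which is not the case for the narrow lowest band on a $48\times48$ lattice. Metallic shells of two-dimensional traps remain open, as does the interacting regime studied in Ref. [2] with dynamical mean-field theory.
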